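# Fixed Points of the Stochastic Master Field Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fixed points of the Greensite–Halpern equation are exactly the solutions of the factorized Schwinger–Dyson equations, among translation invariant master fields which have matrix approximations. This holds for any number of matrices, on a lattice of any dimension, and for any local polynomial action. Bounded trajectories approach the set of these solutions. They need not approach any one of them: we construct a stable double-trace three-matrix model whose one-point functions never converge.

## 1. Introduction

Free probability gives a precise meaning to the large $N$ Langevin equation of Greensite and Halpern [1],

$$dM_\alpha=-\frac{\delta S}{\delta M_\alpha}\,dt+\sqrt2\,dB_\alpha , \tag{1.1}$$

in which the fields $M_\alpha$ are operators and the noise is a free Brownian motion. The method rests on two expectations: that a fixed point of (1.1) satisfies the factorized Schwinger–Dyson equations, and that the evolution reaches a fixed point.

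Douglas [2] established the first for one matrix. For several matrices he obtained the "integrated" Schwinger–Dyson equations, which involve only those variations of the fields which are gradients. Later work established both expectations for locally convex actions [3]. That argument uses uniqueness of the fixed point, which already fails for a double well.

Our main result is that the first expectation needs neither convexity nor weak coupling. For a translation invariant master field which can be approximated by matrices, the integrated equations, the full equations and stationarity under (1.1) are equivalent (Theorem 2). This follows from a statement about the whole evolution: along any bounded trajectory starting from such a field, the squared error in the full equations is integrable in time and tends to zero (Theorem 1).

The second expectation is false for general polynomial actions. Theorem 3 gives a model with convergent matrix integrals in which the solution started from zero stays bounded but has no limit.

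Section 2 describes master fields and the two sets of equations, and section 3 collects facts about the Langevin equation. The theorems are stated and proved in section 4. Section 5 compares them with earlier work, and section 6 contains conclusions.

## 2. Master fields

The fields are indexed by $\alpha=(x,i)$, with $x\in\mathbb Z^d$ and $1\le i\le n$. The case $d=0$ is the $n$-matrix model. A *master field* is a family of self-adjoint operators $M_\alpha$ in a von Neumann algebra with a faithful normal tracial state $\operatorname{tr}$, such that $\|M\|=\sup_\alpha\|M_\alpha\|$ is finite. On matrices, $\operatorname{tr}$ is the normalized trace. We write $\|A\|_2^2=\operatorname{tr}A^*A$.

The *loop functional* is $W(P)=\operatorname{tr}P(M)$, for noncommutative polynomials $P$. We always take $W$ to be translation invariant. It determines $\|M\|$, and the functionals with $\|M\|\le R$ form a compact metrizable set under convergence of moments.

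We call $W$ *embeddable* if the moments of each finite subfamily are limits of moments of Hermitian matrices of norm at most $\|M\|$. This holds for a single matrix, for scalar fields such as $M=0$, and for any bounded functional to which the moments of a random matrix ensemble converge in probability. It is not automatic [4].

An action density $s$ is a real polynomial in finitely many traces of self-adjoint polynomials, so products of traces are allowed. The action $S$ is the formal sum of the translates of $s$. The force $F_\alpha$, defined by $\delta S=\sum_\alpha\operatorname{tr}(F_\alpha\,\delta M_\alpha)$, is a polynomial in finitely many fields and traces.

For a word $P$ put

$$\partial_\alpha P=\sum_{P=A\,M_\alpha B}A\otimes B,\qquad D_\alpha P=\sum_{P=A\,M_\alpha B}BA,$$

and let $E_\alpha(P)=W(F_\alpha P)-(W\otimes W)(\partial_\alpha P)$. The factorized Schwinger–Dyson equations are

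$$E_\alpha(P)=0\quad\text{for all }\alpha,\ P, \tag{2.1}$$

and the integrated equations are

$$\sum_\alpha E_\alpha(D_\alpha P)=0\quad\text{for all }P. \tag{2.2}$$

For one matrix these coincide, because every polynomial is a derivative.

For two matrices no formal manipulation leads from (2.2) to (2.1). To see this, take $S=\frac14\operatorname{tr}(X^4+Y^4)$ and let $\delta$ be the derivation $X\mapsto X^3$, $Y\mapsto Y^3$. Then (2.2) gives $W(\delta P)$ in terms of shorter moments. The map $\delta$ is injective on the span of the cyclic words of a given positive length. Indeed, if $\delta P=0$, then $\operatorname{tr}P$ is constant along the flow $\dot X=-X^3$, $\dot Y=-Y^3$, and so vanishes on Hermitian matrices of every size. Thus, if positivity is ignored, any solution of (2.2) up to a given length extends to all lengths. At length four the only conditions are

$$W(X^4)=W(Y^4)=1,\qquad W(X^3Y)+W(XY^3)=0 .$$

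We may therefore choose $W(X^3Y)=1$, whereas (2.1) requires $W(X^3Y)=0$.

We measure the failure of (2.1) by the relative free Fisher information per site [5, 6],

$$I(W)=\sum_{i=1}^n\ \sup_{P=P^*}\big\{2E_{(0,i)}(P)-W(P^2)\big\}. \tag{2.3}$$

Rescaling $P$ shows that $E_\alpha(P)^2\le I(W)\,W(P^2)$ for self-adjoint $P$, whenever $I(W)$ is finite.

## 3. Stochastic Quantization

Let the $B_\alpha(t)$ be free Brownian motions, free from each other and from $M(0)$. An increment over time $t$ is semicircular, with variance $t$ and norm $2\sqrt t$. Equation (1.1) means

$$M_\alpha(t)=M_\alpha(0)-\int_0^tF_\alpha(M(t'))\,dt'+\sqrt2\,B_\alpha(t). \tag{3.1}$$

Picard iteration gives a unique solution for a time depending only on $s$ and $\|M(0)\|$. It lies in the $C^*$-algebra generated by $M(0)$ and the noise. Its loop functional $W_t$ is determined by $W_0$. We call $W_0$ *stationary* if the solution exists for all time and $W_t=W_0$.

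Solutions stay bounded for the usual stable actions, namely $s=\sum_i\operatorname{tr}M_{(0,i)}^{2p}$ plus terms of lower total degree. If $\|M(0)\|\le R$ with $R$ large, and $h=cR^{2-2p}$ with $c$ small, then $\|M(t)\|\le 2R$ on $[0,h]$ and

$$M_\alpha(h)=M_\alpha(0)-2ph\,M_\alpha(0)^{2p-1}+O(c^2R)+O(1).$$

The function $\lambda-2ph\lambda^{2p-1}$ is increasing on $[-R,R]$. Hence $\|M(h)\|\le R-2pcR+O(c^2R)+O(1)\le R$, and the step can be repeated.

We also need some finite-dimensional facts. On $\mathbb R^D$ let $U(y)=\frac12|y|^2+\Psi(y)$, where $\Psi$ is smooth, $\Psi$ and $\nabla\Psi$ are bounded, and $\|\operatorname{Hess}U\|\le K$. Let $p_t$ be the density of the diffusion $dy=-\nabla U\,dt+\sqrt2\,db$ started at $y_0$, and let $\mu\propto e^{-U}$ be the equilibrium density. Put

$$H(p|\mu)=\int p\log\frac p\mu,\qquad J(p)=\int p\,\Big|\nabla\log\frac p\mu\Big|^2 .$$

The identity $dH/dt=-J$ and the Bakry–Émery gradient bound give [7]

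$$\int_1^\infty J(p_t)\,dt\le H(p_1|\mu),\qquad J(p_t)\le e^{2K(t-t')}J(p_{t'})\quad(t\ge t'>0). \tag{3.2}$$

For a polynomial vector field $\varphi$, completing the square and integrating by parts gives

$$J(p_t)\ge\int p_t\,\big(2\varphi\cdot\nabla U-2\operatorname{div}\varphi-|\varphi|^2\big). \tag{3.3}$$

Finally,

$$H(p_1|\mu)\le3\big(D+|y_0|^2+\sup|\Psi|+\sup|\nabla\Psi|^2\big). \tag{3.4}$$

To prove (3.4), let $\gamma$ be the Gaussian density at time $1$ when $\Psi=0$. Girsanov's theorem gives $H(p_1|\gamma)\le\frac14\sup|\nabla\Psi|^2$. Since $\gamma\le1$, we have $\log(\gamma/\mu)\le\frac12|y|^2+2\sup|\Psi|+\frac D2\log2\pi$. Also $\int p_1|y|^2\le3(|y_0|^2+\sup|\nabla\Psi|^2+D)$. Now use $H(p_1|\mu)=H(p_1|\gamma)+\int p_1\log(\gamma/\mu)$.

## 4. Stochastic Master Fields

### Relaxation

**Theorem 1.** *Let $M(t)$ solve (3.1), with $W_0$ embeddable and $\|M(t)\|\le R$ for all $t\ge0$. There is a constant $C$, depending only on the model and on $R$, such that*

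$$\int_1^\infty I(W_t)\,dt\le C,\qquad\text{and}\qquad\lim_{t\to\infty}I(W_t)=0 .$$

*In particular, every limit point of $W_t$ solves (2.1).*

The idea is to follow $M(t)$ by a matrix diffusion. The two agree only for finite times, but the bound (3.4) on the total dissipation does not depend on the time.

*Proof.* We first cut off the action. Choose a real $f\in C_c^\infty(\mathbb R)$ with $f(\lambda)=\lambda$ for $|\lambda|\le R+1$. Write $s=\frac12\sum_i\operatorname{tr}M_{(0,i)}^2+\sigma(M)$, and replace $\sigma(M)$ by $\sigma(f(M))$. Call the resulting action $\tilde S$. If $f(\lambda)=\int\hat f(k)e^{ik\lambda}dk$, its force is $\tilde F_\alpha=M_\alpha+G_\alpha$, where

$$G_\alpha=\int dk\ ik\hat f(k)\int_0^1da\ e^{ikaM_\alpha}\,F^\sigma_\alpha(f(M))\,e^{ik(1-a)M_\alpha}$$

and $F^\sigma$ is the force of $\sigma$. We have $\tilde F=F$ when $\|M\|\le R$, so $M(t)$ also solves the cutoff equation.

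The inequality $\|e^{ikA}-e^{ikA'}\|_2\le|k|\,\|A-A'\|_2$ gives

$$\|G_\alpha\|\le C,\qquad\|G_\alpha(M)-G_\alpha(M')\|_2\le C\sum_{\beta\sim\alpha}\|M_\beta-M'_\beta\|_2 . \tag{4.1}$$

Here $\beta$ runs over indices within a fixed distance of $\alpha$, and the constants are the same for all self-adjoint fields in all tracial algebras. Expanding the exponentials shows that, on each norm ball, $G_\alpha$ is a uniform limit of polynomials in fields and traces.

Next we introduce matrices. For each $L$, choose Hermitian matrices of size $N=N_L\ge L$ and norm at most $R$, indexed by the box $\{1,\dots,L\}^d$, whose moments of length at most $L$ are within $1/L$ of those of $W_0$. Let $M^L(t)$ be the matrix Langevin process for $\tilde S$ with these initial data and periodic boundary conditions. Its noise consists of independent Hermitian Brownian motions with $\mathbb E\operatorname{tr}B_\alpha(t)^2=t$.

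Call a site *interior* if it is at distance at least $\sqrt L$ from the faces of the box. The fraction of interior sites tends to one. For $d=0$ the single site is interior.

Fix $t$ and a polynomial in traces of the fields. We claim that its expectation at $M^L(t)$, translated to an interior site, converges to its value at $M(t)$, uniformly in the site. There are three ingredients.

First, compare each process with its Euler approximation with $\ell$ steps. By (4.1) and Gronwall's inequality, the error in $\sup_\alpha(\mathbb E\|\cdot\|_2^2)^{1/2}$ is at most $C_t\ell^{-1/2}$, uniformly in $L$.

Second, for fixed $\ell$ and large $L$, the approximations near an interior site are the same function of finitely many initial fields and noise increments. Independent Gaussian matrices are asymptotically free from bounded deterministic ones [8]. So the moments of the approximations converge in probability, along any sequence of interior sites.

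Third, since $G$ is bounded, the norms of $M^L_\alpha(t)$ and of its Euler approximations with $\ell\ge t$ are at most a constant plus the norm of a Gaussian matrix of bounded variance. All moments of these norms are bounded uniformly in $L$ and $\ell$. Thus the first estimate applies to polynomials, and expectations converge. Taking $L\to\infty$ and then $\ell\to\infty$ proves the claim. By polynomial approximation it also holds for $\operatorname{tr}(\tilde F_\alpha P)$.

Now use Euclidean coordinates $y$ with $|y|^2=N^2\sum_\alpha\operatorname{tr}M_\alpha^2$. In these coordinates $M^L$ is the diffusion of section 3, with $U=N^2\tilde S$ and $D=nN^2L^d$. By (4.1), $K$ is independent of $L$. Each term in (3.4) is at most $CN^2L^d$. Define

$$j(t)=\liminf_{L\to\infty}\frac{J(p^L_t)}{N^2L^d}.$$

Fatou's lemma and (3.2) give

$$\int_1^\infty j(t)\,dt\le C,\qquad j(t)\le e^{2K}\int_{t-1}^tj(t')\,dt'\longrightarrow0 . \tag{4.2}$$

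It remains to show that $I(W_t)\le j(t)$. Choose self-adjoint polynomials $P_1,\dots,P_n$. Let $P_{(x,i)}$ be the translate of $P_i$ by $x$ if $x$ is interior, and zero otherwise. For the vector field $\varphi$ given by $\delta M_\alpha=P_\alpha$, we have

$$\varphi\cdot\nabla U=N^2\sum_\alpha\operatorname{tr}\tilde F_\alpha P_\alpha,\qquad
\operatorname{div}\varphi=N^2\sum_\alpha(\operatorname{tr}\otimes\operatorname{tr})(\partial_\alpha P_\alpha),\qquad
|\varphi|^2=N^2\sum_\alpha\operatorname{tr}P_\alpha^2 .$$

Insert these in (3.3), divide by $N^2L^d$, and apply the claim. The result is

$$j(t)\ge\sum_i\big\{2E_{(0,i)}(P_i)-W_t(P_i^2)\big\},$$

with $E$ evaluated at $W_t$. Taking the supremum over the $P_i$ and using (4.2) completes the proof. ∎

The limit set is compact and connected. So if (2.1) has only one solution with norm at most $R$, or only countably many, then $W_t$ converges.

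### Equivalence

**Theorem 2.** *For the loop functional $W$ of a master field, consider the statements*

*(i) $W$ solves the Schwinger–Dyson equations (2.1);*

*(ii) $W$ solves the integrated equations (2.2);*

*(iii) $W$ is stationary.*

*Then (i) implies (ii), and (ii) implies (iii). If $W$ is embeddable, all three are equivalent.*

*Proof.* That (i) implies (ii) is immediate. For embeddable $W$, Theorem 1 shows that (iii) implies (i).

Assume (ii), and let $R=\|M\|$. Extend $F$ by the same polynomial formula to fields which are not self-adjoint, and let $C_1$ bound $\|F\|$ on the ball of radius $R+2$. Take any $t>0$ with $C_1t+2\sqrt{2t}\le1$, and put $h=t/\ell$. An Euler step is

$$M\mapsto M-hF(M)+\sqrt{2h}\,\xi,$$

where $\xi$ is a new free semicircular family of unit variance.

Fix $P$, and let $\Phi_j(M')$ be the value of $\operatorname{tr}P$ after $j\le\ell$ steps from $M'$. By freeness, $\Phi_j$ is a polynomial in finitely many moments of $M'$. If $\|M'\|\le R+1$, then all the iterates have norm at most $R+2$, because the accumulated noise has norm $2\sqrt{2jh}$. Hence $|\Phi_j(M')|\le C_P$, uniformly in $j$ and $\ell$.

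For complex $z$ with $|z|\le\sqrt t$, put $M_z=M-z^2F(M)+\sqrt2\,z\xi$, so that $\|M_z\|\le R+1$. For any word $Q$, the moment $\operatorname{tr}Q(M_z)$ is even in $z$. Its term of order $z^2$ comes from one insertion of $F$ or one contraction of two $\xi$'s. Thus

$$\operatorname{tr}Q(M_z)=W(Q)-z^2\sum_\alpha E_\alpha(D_\alpha Q)+O(z^4)=W(Q)+O(z^4).$$

The polynomial $\Phi_j(M_z)-\Phi_j(M)$ therefore vanishes to fourth order at $z=0$, and it is bounded by $2C_P$ on the disc. The Schwarz lemma at $z=\sqrt h$ gives

$$|\Phi_{j+1}(M)-\Phi_j(M)|\le2C_P/\ell^2 .$$

Sum over $j<\ell$ and let $\ell\to\infty$. The Euler approximations converge in norm, so $W_t(P)=W(P)$ for all the allowed $t$. In particular $\|M(t)\|=R$, and the argument can be repeated indefinitely. ∎

### An evolution without a limit

**Theorem 3.** *There is a polynomial action for three Hermitian matrices $X,Y_1,Y_2$, with at most two traces in each term, such that:*

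*(i) the integral of $e^{-N^2S}$ converges for every $N$;*

*(ii) the solution of (3.1) started from $(X,Y_1,Y_2)=(0,1,0)$ is bounded for all time;*

*(iii) the vector $u(t)=(\operatorname{tr}Y_1(t),\operatorname{tr}Y_2(t))$ has no limit as $t\to\infty$.*

A shift of $Y_1$ moves the initial point to zero.

The model works like a water wheel. The eigenvalues of $X$ drain into two wells, and the angle of $u$ is an exactly flat direction when they have all arrived. On the slopes are small buckets which move with this angle, and eigenvalues caught in a bucket exert a torque of one sign. The wheel can stop only with empty buckets. This is impossible because the spectrum of $X(t)$ is connected at every finite time.

*Proof.* We choose constants in the order $k$, $a$, $h$, $T$, $\eta$. The first two are large and the others small.

**The potential.** Divide off three regions of the line,

$$A_0=\{|x|\le0.1\},\qquad A_1=\{0.3\le|x|\le0.7\},\qquad A_2=\{0.9\le|x|\le1.1\}.$$

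Let $0\le\chi\le1$ be smooth, supported in $(0.3,0.7)$, and equal to $1$ on $[0.4,0.6]$. Take $k\ge\max(100,800\sup|\chi'|)$, and put

$$v_0=\tfrac12(x^2-1)^2,\qquad v_1+iv_2=\frac4k\,\chi(|x|)\,e^{ik|x|}.$$

For $u=|u|(\cos\theta,\sin\theta)$ and $x>0$, the function $v_u=v_0+u_1v_1+u_2v_2$ satisfies

$$v_u'=v_0'-4|u|\chi\sin(kx-\theta)+\frac{4|u|}k\chi'\cos(kx-\theta),\qquad k(u_1v_2-u_2v_1)=4|u|\chi\sin(kx-\theta). \tag{4.3}$$

Below we choose even polynomials $V_i$ within $\eta$ of $v_i$ in $C^4[-3,3]$. Write

$$V_u=V_0+u_1V_1+u_2V_2=Q(x^2),\qquad\Omega_u=u_1V_2-u_2V_1=\omega(x^2).$$

For small $\eta$ and $\frac12\le|u|\le2$, these have the following properties.

(a) Every point of $[-3,3]$ with $|V_u'|\le0.01$ lies in $A_0\cup A_1\cup A_2$. At such points in $A_1$, we have $\Omega_u\le-1/(4k)$.

(b) There are $x_-<x_+$ in $[0.4,0.6]$ such that $V_{\bar u}'(x_-)\le-\frac12$ and $V_{\bar u}'(x_+)\ge\frac12$ for all $\bar u$ near $u$.

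(c) $V_u''\le-1$ on $A_0$, and $V_u'(2)\ge1$. On $[0.81,1.21]$ we have $Q''\ge\frac12$, $|Q'|\le0.3$ and $|\omega|+|\omega'|\le C\eta$, with $C$ absolute.

For (a), note that $v_u=v_0$ and $|v_0'|\ge0.19$ outside the three regions. On $[0.3,0.7]$ we have $-0.77\le v_0'\le-0.54$, so the two expressions in (4.3) add up to less than $-\frac12$. For (b), take successive points where $\sin(kx-\theta)$ equals $1$ and $-1$. Property (c) holds, in fact for all $|u|\le2$, because $v_1$ and $v_2$ vanish outside $A_1$.

**A flat family of solutions.** Let $T\le0.01$ and $r=\sqrt{2T}$. Call an even function $q(x^2)$ *admissible* if the cosine series of $q'(1+r\cos\phi)$ has no constant term and no $\cos\phi$ term. The functions $v_1,v_2$ are admissible, since they vanish on $A_2$.

Approximate $v_1,v_2$ by even polynomials, and restore the two conditions by subtracting small multiples of $x^2$ and $x^4$. This gives admissible $V_1,V_2$. Let $V_0$ be $v_0$ plus a small positive multiple of a monic admissible polynomial whose degree exceeds $4$, $2\deg V_1$ and $2\deg V_2$. Then

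$$Q'(1+r\cos\phi)=r\Big[\cos\phi+\sum_{j\ge2}c_j(u)\cos j\phi\Big].$$

The $c_j$ are affine in $u$, and $|c_j|\le C_T\,\eta\,j^{-3}$ for $|u|\le2$.

Let $\rho_u$ be the even measure under which $x^2=1+r\cos\phi$, where $\phi\in[0,\pi]$ has density

$$\frac2\pi\sin\phi\,\Big[\sin\phi+\sum_{j\ge2}c_j(u)\sin j\phi\Big].$$

For small $\eta$ we have $\sum j|c_j|<1$, so $\rho_u$ is a probability measure on $A_2$. The classical integral

$$\mathrm{p.v.}\!\int_0^\pi\frac{\sin\phi'\,\sin j\phi'}{\cos\phi-\cos\phi'}\,d\phi'=\pi\cos j\phi$$

shows that, on the support,

$$V_u'(x)=2T\ \mathrm{p.v.}\!\int\frac{d\rho_u(x')}{x-x'}. \tag{4.4}$$

Since $\rho_u$ is affine in $u$, its free energy

$$\Gamma(u)=\int V_u\,d\rho_u-T\iint\log|x-x'|\,d\rho_u(x)\,d\rho_u(x')$$

is a quadratic polynomial. By (4.4) and evenness, $V_u(x)-2T\int\log|x-x'|\,d\rho_u(x')$ is constant on the support. Hence $\partial\Gamma/\partial u_i=\int V_i\,d\rho_u$.

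**The action.** With $u_i=\operatorname{tr}Y_i$, define

$$TS=\operatorname{tr}V_0(X)+\sum_iu_i\operatorname{tr}V_i(X)-\Gamma(u)+\frac a2\sum_i\big(\operatorname{tr}Y_i^2-u_i^2\big)+\operatorname{tr}(Y_1^2+Y_2^2-1)^2 .$$

Since $|u_i\operatorname{tr}V_i|\le u_i^2+\operatorname{tr}V_i^2$, the first and last terms dominate at infinity. This proves (i).

After a rescaling of time, the Langevin equations are

$$dX=-V_u'(X)\,dt+\sqrt{2T}\,dB,$$

$$dY_i=-\Big[a(Y_i-u_i)+2\{Y_i,\,Y_1^2+Y_2^2-1\}+e_i\Big]dt+\sqrt{2T}\,dB_i, \tag{4.5}$$

where $e_i=\operatorname{tr}V_i(X)-\int V_i\,d\rho_u$. The spectral measure of $X(t)$ is even, by the symmetry $(X,B)\mapsto(-X,-B)$.

**Bounds and the motion of eigenvalues.** We show that the solution cannot reach the boundary of the region $\|X\|\le3$, $\|Y_i\|\le3$, $\frac12\le|u|\le2$.

Within this region $|e_i|\le2(4/k+\eta)\le0.1$. Subtracting from (4.5) its trace and integrating the linear term gives

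$$\|Y_i-u_i\|\le C/a+2\sqrt{T/a}.$$

Therefore $\dot u=-4(|u|^2-1)u-e+O(a^{-1/2})$, with absolute constants. For large $a$, this velocity points strictly into the annulus at $|u|=\frac12$ and at $|u|=2$, and $\|Y_i\|<3$.

On the ball $\|X\|\le3$, the map $X\mapsto V_u'(X)$ is bounded and Lipschitz in norm. The constants depend only on the $C^4$ norm of $V_u$, hence only on $k$. (Extend $V_u'$ to a compactly supported $C^3$ function and use its Fourier representation.) Let $\bar u$ be the average of $u$ over $[t,t+h]$. Then

$$\big\|X(t+h)-X(t)+hV_{\bar u}'(X(t))\big\|\le Ch\big(h+\sqrt{Th}\big)+2\sqrt{2Th}.$$

Choose $h$ and then $T$ so that the right side is at most $h/100$, the function $x-hV_{\bar u}'(x)$ is increasing on $[-3,3]$, and $X$ moves by less than $1$ during a step. These choices do not depend on $\eta\le1$.

Let $x_t(p)$, $0<p<1$, be the quantiles of the spectral measure of $X(t)$. By the min–max principle, a perturbation of norm $\epsilon$ moves each quantile by at most $\epsilon$. Thus

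$$\big|x_{t+h}(p)-x_t(p)+hV_{\bar u}'(x_t(p))\big|\le h/100. \tag{4.6}$$

By monotonicity, a quantile cannot leave an interval in one step if $V_{\bar u}'\le-\frac12$ at its left end and $V_{\bar u}'\ge\frac12$ at its right end. By (c), this applies to $[-2,2]$. So $\|X\|\le2$ at multiples of $h$, and $\|X\|<3$ in between. This proves (ii).

**A limit would have empty buckets.** Suppose that $u(t)\to u$. Take a limit point $W$ of $W_t$ along multiples of $h$, and let $\rho$ be the spectral measure of $X$ under $W$. By Theorem 1, $W$ solves (2.1). By Theorem 2, it is stationary.

Applying (4.6) to this stationary solution gives $|V_u'|\le0.01$ on the support of $\rho$. By (a), $\rho$ is carried by $A_0\cup A_1\cup A_2$.

We use two consequences of (2.1). The variation $\delta X=f(X)$ gives

$$\int V_u'f\,d\rho=T\iint\frac{f(x)-f(x')}{x-x'}\,d\rho(x)\,d\rho(x'), \tag{4.7}$$

first for polynomials and then for all $C^1$ functions $f$. By (4.4), $\rho_u$ satisfies the same equation. The rotation $\delta Y_1=-Y_2$, $\delta Y_2=Y_1$ has zero divergence and preserves the last two terms of the action. It gives $u_1e_2-u_2e_1=0$, that is,

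$$\int\Omega_u\,d\rho=\int\Omega_u\,d\rho_u . \tag{4.8}$$

In (4.7), take $f=x$ on $A_0$ and $f=0$ on $A_1\cup A_2$. Since $\rho$ is even,

$$\int_{A_0}xV_u'\,d\rho=T\rho(A_0)^2+2T\int_{A_0}\int_{A_1\cup A_2}\frac{x^2}{x^2-x'^2}\,d\rho(x')\,d\rho(x).$$

By (c), the left side is at most $-\int_{A_0}x^2d\rho$. The right side is at least $T\rho(A_0)^2-25T\int_{A_0}x^2d\rho$. Hence $\rho(A_0)=0$.

Let $m=\rho(A_1)$. We claim that

$$\Big|\int_{A_2}\Omega_u\,d\rho-\int\Omega_u\,d\rho_u\Big|\le C\eta\,m, \tag{4.9}$$

with $C$ absolute. For $m>\frac12$ this follows from (c), so assume $m\le\frac12$.

Let $\nu$ be the law of $y=x^2$ under $\rho$ conditioned on $A_2$, and let $\nu_u$ be its law under $\rho_u$. In (4.7), take $f=\psi(x^2)/x$ on $A_2$ and $f=0$ on $A_1$. Averaging over the signs of $x$ and $x'$, we find

$$\int(Q'+g)\,\psi\,d\nu=\frac T2\iint\frac{\psi(y)-\psi(y')}{y-y'}\,d\nu(y)\,d\nu(y'), \tag{4.10}$$

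where

$$g(y)=\frac1{1-m}\Big[mQ'(y)-T\int_{A_1}\frac{d\rho(x')}{y-x'^2}\Big],\qquad|g|\le m .$$

The measure $\nu_u$ satisfies (4.10) with $g=0$. Neither measure has atoms, as one sees by taking $\psi$ increasing, bounded by $1$, and very steep at one point.

Let $\kappa,\kappa_u$ be the quantile functions of $\nu,\nu_u$. Each is a bounded increasing function of the other. Use smoothed versions of these two functions as $\psi$ in (4.10), and apply Fatou's lemma. This gives

$$\int_0^1(Q'+g)(\kappa)\,\kappa_u\,dp+\int_0^1Q'(\kappa_u)\,\kappa\,dp\ \ge\ \frac T2\iint\Big(\frac{\Delta\kappa_u}{\Delta\kappa}+\frac{\Delta\kappa}{\Delta\kappa_u}\Big)dp\,dp'\ \ge\ T,$$

where $\Delta\kappa=\kappa(p)-\kappa(p')$. The choice $\psi=y$ gives $\int(Q'+g)(\kappa)\,\kappa\,dp=\int Q'(\kappa_u)\,\kappa_u\,dp=T/2$. Subtracting,

$$\int_0^1\big[Q'(\kappa)+g(\kappa)-Q'(\kappa_u)\big](\kappa-\kappa_u)\,dp\le0 .$$

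Since $Q''\ge\frac12$ and $|g|\le m$, it follows that $\|\kappa-\kappa_u\|_{L^2}\le2m$. The left side of (4.9) equals $|(1-m)\int\omega\,d\nu-\int\omega\,d\nu_u|$, so (4.9) follows from (c).

Combining (4.8), (4.9) and (a), we obtain

$$0\le-\frac m{4k}+C\eta\,m .$$

For small $\eta$ this forces $m=0$. Thus $\rho$ has mass $\frac12$ in each half of $A_2$.

**The buckets cannot be empty.** Take $[x_-,x_+]$ from (b). Since $u(t)\to u$, inequality (4.6) shows that the spectral mass of this interval is eventually nondecreasing along multiples of $h$. The interval is closed and has $\rho$-measure zero, so its mass vanishes at all large multiples of $h$.

At a late time in the subsequence defining $\rho$, the operator $X(t)$ therefore has spectrum on both sides of $(x_-,x_+)$ and none inside. This produces a nontrivial projection in the $C^*$-algebra generated by the noise. That algebra is generated by countably many free semicircular elements, so it embeds in the reduced $C^*$-algebra of a free group. By the theorem of Pimsner and Voiculescu [9], the only projections there are $0$ and $1$. This contradiction proves (iii). ∎

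## 5. Comparison with Previous Work

Biane and Speicher [6] constructed the one-matrix free diffusion and proved that its free energy decreases. They also showed that eigenvalues can remain trapped in a well, so that the evolution need not approach the minimizer of the free energy. Convergence for some quartic double wells was proved in [10]. Theorem 3 uses the same trapping effect to obtain a stronger failure, in which there is no limit at all.

For several matrices, the closest result is that of Guionnet and Shlyakhtenko [3]. For locally convex single-trace actions they prove convergence to a unique stationary functional, which solves (2.1). Their argument uses the step from (2.2) to stationarity, and our use of [9] to obtain connected spectra follows theirs. Later treatments of the long-time problem assume an action close to quadratic [11] or a contractive drift [12].

Without convexity, Guionnet and Maurel-Segala [13] show that limit points of the *equilibrium* matrix integrals solve (2.1) for a class of confining actions. Theorems 1 and 2 also cover metastable and unstable fixed points, and evolutions which never approach equilibrium.

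The strategy of Theorem 1 goes back to Holley's free energy argument for lattice spins [14]. Shriver [15] adapted that argument to nonamenable groups by working on finite approximations, and matrices play the corresponding role here. Bounding free Fisher information by its matrix counterpart comes from the work on $\chi\le\chi^*$ [16, 17]. The bound can be strict [18], and our proof uses it in one direction only.

Park and Pego [19] constructed a nonlocal gradient flow without noise in which ever smaller masses drive the solution along a curve of equilibria. The mechanism of Theorem 3 is related. Their small masses are arranged in the initial data, whereas ours are supplied by the free noise from a scalar initial condition.

## 6. Conclusions

For translation invariant master fields with matrix approximations, the fixed point condition for the stochastic equation is equivalent to the full factorized Schwinger–Dyson equations, for every local polynomial action of Hermitian matrix fields. With more than one matrix this is an analytic fact, and it fails for formal loop functionals. The evolution satisfies the equations asymptotically, but Theorem 3 shows that approach to the set of solutions cannot be improved to convergence in this class of actions.

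We have not settled two questions. We do not know whether a stationary functional without matrix approximations can violate (2.1). We also do not know whether convergence can fail for a single-trace polynomial action. Our example uses a double-trace term to cancel the free energy $\Gamma(u)$ exactly, and the proof does not survive an approximate cancellation.
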